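\documentclass[aap,preprint]{imsart}

\RequirePackage{amsthm,amsmath,amssymb}
\RequirePackage[numbers]{natbib}
\usepackage{enumerate}

\newcommand{\E}{\mbox{\textnormal{E}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\textnormal{d}}
\newcommand{\ii}{\textnormal{i}}
\newcommand{\half}{\tfrac12}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
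\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{frontmatter}
\title{The laws generated by affine diffusions with a general state space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\runtitle{The laws generated by affine diffusions}

\begin{abstract}
We determine which probability laws on the real line can be produced,
up to weak limits, by affine diffusions. In any dimension and on any
closed state space, every linear functional of the path is infinitely
divisible with a L\'evy density that is completely monotone on both
half-lines, although the process itself need not be infinitely
divisible. Conversely, all such laws are limits of linear functionals
of a single Feller diffusion. The real L\'evy processes that arise as
limits of affine diffusions are precisely those with completely
monotone jumps. This characterizes the implied volatility smiles that
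affine diffusion models can approximate. For affine jump-diffusions
whose inward jumps have finite variation, we give a necessary and
sufficient condition on the jump kernel for the first result to
persist. The key step is to show that the Riccati equations act on a
cone of vector-valued Pick functions.
\end{abstract}

\begin{keyword}[class=MSC]
\kwd[Primary ]{60J60} \kwd{60E07} \kwd{91G20}
\end{keyword}

\begin{keyword}
\kwd{affine jump-diffusions} \kwd{generalized Riccati equations}
\kwd{infinite divisibility} \kwd{Pick functions}
\kwd{completely monotone jumps}
\end{keyword}
\end{frontmatter}

\section{Introduction}

An affine jump-diffusion $X$ with state space $E\subset\R^p$ satisfies
the \emph{affine transform formula}
\begin{equation}\label{eq:atf}
\E_x\exp(u^\top X_t)=\exp(\psi_0(t,u)+\psi(t,u)^\top x),
\end{equation}
where $(\psi_0,\psi)$ solves a system of generalized Riccati equations,
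see \cite{dps,dfs}. In applications one needs the law of a real
\emph{linear functional} of the path, such as a log-price, a yield or an
integrated variance. Formula (\ref{eq:atf}) allows one to compute this
law, but it does not say what kind of law it is. In particular, it does
not say how much flexibility is gained by adding factors, or by
replacing the canonical state space $\R^m_+\times\R^{p-m}$ with a cone
of matrices or a quadratic set as in \cite{cfmt,sv2}. These questions
are the subject of the present paper.

On the canonical state space the transition laws are infinitely
divisible \cite{dfs}. On other state spaces this fails, the classical
example being the Wishart law \cite{levy,cfmt}. Spreij and Veerman
\cite{sv} single this out as an obstacle in their proof of
(\ref{eq:atf}) for closed convex state spaces, since without infinite
divisibility the characteristic function might have zeros. They exclude
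zeros by an argument with analytic functions, and they obtain infinite
divisibility only under an additional condition on the parameters
\cite[Theorem~6.3]{sv}. Further results on the validity of
(\ref{eq:atf}) are given in \cite{krm}.

We show that for real functionals of affine diffusions, infinite
divisibility always holds, and in a strong form. Let $\cB$ be the class
of infinitely divisible laws on $\R$ whose L\'evy measure has a
completely monotone density on each half-line. Then
\begin{center}
\emph{the weak closure of the set of laws of linear functionals\\
of affine diffusions is exactly $\cB$.}
\end{center}
Here the dimension, the state space and the parameters are arbitrary.
The class $\cB$ contains the stable, variance gamma, normal inverse
Gaussian and tempered stable laws. It does not contain the Poisson laws
or the laws of Merton's jump model, and its members obey universal
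restrictions, such as $3\kappa_2\kappa_4\geq4\kappa_3^2$ for the
cumulants. No choice of factors or state space can remove these
restrictions.

The closest earlier results concern models whose Riccati equations can
be linearized. Quadratic forms in Gaussian variables can be
diagonalized, which shows that the Wishart law has infinitely divisible
projections; see \cite{dt} for this phenomenon. Linear functionals of
squared Bessel processes are governed by Sturm--Liouville equations
\cite{py}, and complete monotonicity is familiar in that context from
Krein's theory of strings \cite{kw,kwtrace}. For the Heston model it is
shown in \cite{bfu}, from the explicit formula, that the moment
generating function has only real singularities and factorizes into
terms of Bessel type. For coupled square-root processes, or for matrix
processes with a general linear drift, no such linearization is
available. In the converse direction, (normal) inverse Gaussian
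processes are known to be limits of Heston and rough Heston models
\cite{mechkov,adc,aar,bf}. We identify all real L\'evy processes that
are limits of affine diffusions.

The paper is organized as follows. In Section~\ref{sec:prelim} we
recall the description of $\cB$ by Pick functions and prove a lemma on
the composition of such functions. In Section~\ref{sec:affine} we state
the three main results. The first, Theorem~\ref{th:one}, gives a
necessary and sufficient condition for all linear functionals of an
affine jump-diffusion to have their law in $\cB$. The condition involves
only the jumps and is void for diffusions. The second and third,
Theorems~\ref{th:two} and~\ref{th:three}, are the converses for laws and
for L\'evy processes.

The proof of the first main result occupies two sections. In
Section~\ref{sec:riccati} we split the Riccati equations into a
diffusion, a drift and a jump part, and show that each of them preserves
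a cone of vector-valued Pick functions. No explicit admissibility
conditions are needed for this. In Section~\ref{sec:id} we return to the
process. The converses are proved in Section~\ref{sec:range}.
Section~\ref{sec:add} contains consequences for cumulants and tails, a
version in discrete time, and an example which shows that infinite
divisibility fails for pairs of functionals and for general jumps. We
do not determine the attainable laws in dimension two or more. One
technical proof is deferred to the appendix.

\section{Preliminary results on Pick functions}\label{sec:prelim}

Write $\HH=\{\lambda\in\C:\Im\lambda>0\}$. A \emph{Pick function} is a
holomorphic function $q$ on $\HH$ with $\Im q\geq0$. By the
Schwarz--Pick lemma, a family of Pick functions that is bounded at one
point is locally bounded. Hence, by Vitali's theorem, a sequence of Pick
functions that converges on the positive imaginary axis converges
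locally uniformly to a Pick function.

\begin{definition}
A measure on $\R$ is called \emph{completely monotone} if its
restriction to $\R\setminus\{0\}$ has a density $\nu$ such that $\nu(y)$
and $\nu(-y)$ are completely monotone functions of $y>0$ (possibly
zero). The \emph{Goldie--Steutel--Bondesson class} $\cB$ consists of the
infinitely divisible laws with a completely monotone L\'evy measure.
\end{definition}

We refer to \cite{bondesson,bms} for this class. By Bernstein's theorem,
the Gaussian variance $\sigma^2$ and the L\'evy density $\nu$ of
$\mu\in\cB$ can be written as
\begin{equation}\label{eq:rho}
\sigma^2=2\rho(\{0\}),\qquad
\nu(y)=\int_{\{sy>0\}}|s|^{-3}e^{-y/s}\rho(\dd s),
\end{equation}
where $\rho$ is a measure on $\R$ with
$\int(1+s^2)^{-1}\rho(\dd s)<\infty$. We call $\rho$ the \emph{spectral
measure} of $\mu$. Thus exponentially distributed jumps with mean $s$
occur at rate $s^{-2}\rho(\dd s)$. The L\'evy--Khintchine formula for
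the characteristic function $\widehat\mu$ becomes
\begin{equation}\label{eq:q}
\widehat\mu(\xi)=\exp(\ii\xi q(\ii\xi)),\quad\xi>0,
\end{equation}
where, for some $m\in\R$,
\begin{equation}\label{eq:nev}
q(\lambda)=m+\int\frac{\lambda+s}{1-\lambda s}\,\frac{\rho(\dd s)}{1+s^2}.
\end{equation}
The following facts are known.

\begin{prop}\label{prop:B}\leavevmode
\begin{enumerate}[(i)]
\item A probability measure $\mu$ belongs to $\cB$ if and only if
(\ref{eq:q}) holds for some Pick function $q$ with
$\lim_{\xi\downarrow0}\xi q(\ii\xi)=0$.
\item The class $\cB$ is closed under convolution, positive convolution
powers, affine maps and weak convergence.
\item The laws whose spectral measure is carried by a finite subset of
$\R\setminus\{0\}$ are dense in $\cB$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (i) goes back to Rogers \cite{rogers}. It is
\cite[Theorem~3.3]{kwas}, applied to the function
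$-\ii\xi q(\ii\xi)$. In (ii) only the last assertion needs comment. If
infinitely divisible laws converge weakly, then their characteristic
exponents converge, so it follows from (i) and Vitali's theorem. For
(iii), approximate the finite measure $(1+s^2)^{-1}\rho(\dd s)$ weakly
and note that the integrand in (\ref{eq:nev}) is bounded and continuous
in $s$.
\end{proof}

Now let $V$ be a finite-dimensional real vector space and $\cC\subset V$
a closed convex cone. In the complexification $V_\C$ we consider the sets
\[
\cT=V+\ii\cC,\qquad U=\ii\cT=-\cC+\ii V.
\]
These may have empty interior. A map into $\cT$ or $U$ is called
holomorphic if it is holomorphic as a map into $V_\C$.

\begin{definition}
A \emph{Pick curve} is a map $\psi:(0,\infty)\to U$ with $\psi(0+)=0$
such that $\psi(\xi)=\ii\xi\chi(\ii\xi)$ for some holomorphic
$\chi:\HH\to\cT$.
\end{definition}

The Pick curves form a convex cone that contains the rays
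$\xi\mapsto\ii\xi w$, $w\in V$. The next lemma shows that the Pick
property of a function along these rays propagates to all Pick curves.
It is a result on separately analytic functions, and it plays the role
that G{\aa}rding's theorem \cite{garding} plays for hyperbolic
polynomials.

\begin{lemma}\label{lem:compose}
Let $f:U\to\C$ be continuous with $\Re f\leq0$, and assume that
$f\circ u$ is holomorphic for every holomorphic $u:\HH\to U$. Suppose
that for each $w\in V$ there is a Pick function $q_w$ with
$f(\ii\xi w)=\ii\xi q_w(\ii\xi)$ for $\xi>0$. Then for each Pick curve
$\psi$ there is a Pick function $q$ with
$f(\psi(\xi))=\ii\xi q(\ii\xi)$ for $\xi>0$.
\end{lemma}

\begin{proof}
Let $\gamma(z)=(z-\ii)/(z+\ii)$, which maps $\HH\cup\R$ onto the closed
unit disc without the point $1$. If $w_n\to w$, then $q_{w_n}\to q_w$ on
the imaginary axis, whence locally uniformly. So
$(w,\lambda)\mapsto q_w(\lambda)$ is continuous. For $\lambda\in\HH$,
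$w\in V$ and $v\in\cC$ define
\[
S(\lambda,w+\ii v)=\frac1\pi\int_\R\gamma(q_{w+av}(\lambda))\,
\frac{\dd a}{1+a^2}.
\]
Then $S$ is continuous on $\HH\times\cT$, holomorphic in $\lambda$, and
$|S|\leq1$. For $\xi>0$ the function
$a\mapsto\gamma(f(\ii\xi(w+av))/(\ii\xi))$ is bounded and continuous on
$\HH\cup\R$ and holomorphic on $\HH$. Poisson's formula at $a=\ii$ gives
\begin{equation}\label{eq:S}
S(\ii\xi,y)=\gamma\Big(\frac{f(\ii\xi y)}{\ii\xi}\Big),\quad
\xi>0,\ y\in\cT.
\end{equation}
Write $\psi(\xi)=\ii\xi\chi(\ii\xi)$. For a triangle
$\Delta\subset\HH$, the function
\[
\lambda\mapsto\int_{\partial\Delta}S(\lambda,\chi(\zeta))\,\dd\zeta
\]
is holomorphic on $\HH$. By (\ref{eq:S}) it vanishes on the imaginary
axis, so it vanishes identically. By Morera's theorem the continuous
function $S(\lambda,\chi(\zeta))$ is holomorphic in each variable, and
therefore jointly holomorphic. Thus
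$g(\lambda)=S(\lambda,\chi(\lambda))$ is holomorphic with $|g|\leq1$.
Since $g(\ii)\neq1$ by (\ref{eq:S}), the maximum principle shows that
$g$ omits the value $1$. Take $q=\gamma^{-1}\circ g$.
\end{proof}

\section{Affine jump-diffusions and their linear functionals}
\label{sec:affine}

\subsection{Definitions}

We use the set-up of \cite{sv}, without assuming convexity of the state
space or uniqueness. Let $E\subset\R^p$ be closed and not contained in a
hyperplane, and let $F\subset\R^p\setminus\{0\}$ be a Borel set with
$E+F\subset E$. Let
\[
b(x)=a^0+\sum_{i=1}^pa^ix_i,\quad c(x)=A^0+\sum_{i=1}^pA^ix_i,\quad
K(x,\cdot)=K^0+\sum_{i=1}^pK^ix_i,
\]
with vectors $a^i$, symmetric matrices $A^i$ and signed measures $K^i$
on $F$ such that $\int(|z|^2\wedge|z|)|K^i|(\dd z)<\infty$. For $x\in E$
we require $c(x)$ to be positive semi-definite and $K(x,\cdot)$ to be
non-negative.

\begin{definition}\label{def:affine}
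The coordinate process $X$ on the space of $E$-valued c\`adl\`ag paths
is an \emph{affine jump-diffusion} if for each $x\in E$ we are given a
law $\PP_x$ under which $X_0=x$ and $X$ is a special semimartingale with
differential characteristics $(b(X),c(X),K(X,\dd z))$, the drift $b(X)$
being that of the canonical decomposition. If $K=0$, it is an
\emph{affine diffusion}.
\end{definition}

From now on $V$ is the space of real affine functions on $\R^p$, and
\[
\cC=\{v\in V:v\geq0\mbox{ on }E\}.
\]
So $U$ is the set of complex affine functions $u$ with $|e^u|\leq1$ on
$E$. We write $\nabla u$ for the gradient of $u$, a constant row vector.
Since $x+nz\in E$ for $x\in E$, $z\in F$ and $n\in\N$, it holds that
\begin{equation}\label{eq:inward}
\nabla v\,z\geq0,\quad v\in\cC,\ z\in F.
\end{equation}
In the presence of jumps we assume that they have finite variation in
these inward directions, that is,
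\begin{equation}\label{eq:fv}
\int\nabla v\,z\,K(x,\dd z)<\infty,\quad v\in\cC,\ x\in E.
\end{equation}
This is no restriction for $E=\R^p$, or for the positive semi-definite
matrices of size at least two \cite{mayerhofer}. On
$\R^m_+\times\R^{p-m}$ it concerns only the first $m$ coordinates. No
exponential moments of $K$ are required.

\begin{definition}
A \emph{linear functional} of $X$ under $\PP_x$ is a random variable
\begin{equation}\label{eq:Y}
Y=\sum_{j=0}^m w_j(X_{t_j}),\quad w_j\in V,\quad 0=t_0<t_1<\dots<t_m,
\end{equation}
or a limit in probability of such variables.
\end{definition}

Examples are $w(X_T)$, $\int_0^Tg(t)^\top X_t\,\dd t$ and
$\int_0^Tg(t)^\top\dd X_t$ with $g$ deterministic and continuous, and
sums of these. There are no sign restrictions.

\subsection{The attainable laws}

The following theorem is the first main result.

\begin{theorem}\label{th:one}
Let $X$ be an affine jump-diffusion that satisfies (\ref{eq:fv}). The
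following are equivalent.
\begin{enumerate}[(i)]
\item For all $x\in E$ and $w\in V$, the image of $K(x,\cdot)$ under
$z\mapsto\nabla w\,z$ is completely monotone.
\item For all $x\in E$, $w\in V$ and $t>0$, the law of $w(X_t)$ under
$\PP_x$ belongs to $\cB$.
\item For all $x\in E$, the law of every linear functional of $X$ under
$\PP_x$ belongs to $\cB$.
\end{enumerate}
In particular, every linear functional of an affine diffusion is
infinitely divisible with a completely monotone L\'evy measure.
\end{theorem}

Condition (i) holds, for instance, if $K(x,\cdot)$ is a mixture of
exponential laws along rays from the origin. The second main result
shows that $\cB$ cannot be replaced by a smaller closed class, and that
one fixed one-dimensional process already generates all of it.

\begin{theorem}\label{th:two}
For a probability measure $\mu$ on $\R$ the following are equivalent.
\begin{enumerate}[(i)]
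\item $\mu\in\cB$.
\item $\mu$ is a weak limit of laws of linear functionals of affine
diffusions, whose dimensions and state spaces may vary.
\item $\mu$ is a weak limit of laws of sums $\sum_ja_jZ_{t_j}$ with
$a_j\in\R$, where $Z$ is the Feller diffusion
$\dd Z_t=\sqrt{2Z_t}\,\dd W_t$, $Z_0=1$.
\end{enumerate}
\end{theorem}

The third main result is the counterpart for processes. By an
\emph{affine diffusion model} we mean a martingale of the form
$S_t=\exp(w(X_t))$ with $S_0=1$, where $X$ is an affine diffusion and
$w$ is affine.

\begin{theorem}\label{th:three}
Let $L$ be a real L\'evy process. There exist affine diffusions $X^n$
and affine functions $w_n$ such that the finite-dimensional
distributions of $w_n(X^n)$ converge to those of $L$ if and only if the
L\'evy measure of $L$ is completely monotone. In that case the state
spaces can be taken to be orthants. If moreover $\E e^{L_1}=1$, then the
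processes $\exp(w_n(X^n))$ can be taken to be affine diffusion models.
\end{theorem}

\begin{cor}\label{cor:smile}
Let $T>0$ and let $S$ be a positive random variable with $\E S=1$. There
exist affine diffusion models $S^n$ with
\[
\E(S^n_T-k)^+\to\E(S-k)^+,\quad\mbox{for all strikes }k>0,
\]
if and only if the law of $\log S$ belongs to $\cB$.
\end{cor}

\begin{proof}
As all means equal one, convergence of the call prices is equivalent to
convergence of the put prices, and hence to convergence in law of
$\log S^n_T$ to $\log S$. Necessity follows from Theorem~\ref{th:two}.
For sufficiency, apply Theorem~\ref{th:three} to the L\'evy process for
which $L_T$ has the law of $\log S$.
\end{proof}

\section{Invariance properties of the Riccati equations}
\label{sec:riccati}

Throughout this section $X$ is an affine jump-diffusion satisfying
(\ref{eq:fv}). We fix affinely independent points $x^0,\dots,x^p\in E$
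and use the norm $\|u\|=\max_j|u(x^j)|$ on $V_\C$. If we identify
$(\psi_0,\psi)$ with the function $u(x)=\psi_0+\psi^\top x$, then the
generalized Riccati equations read
\begin{equation}\label{eq:ric}
\dot u=R(u),
\end{equation}
where $R:U\to V_\C$ is given by
\[
R(u)(x)=\nabla u\,b(x)+\half\nabla u\,c(x)\nabla u^\top
+\int(e^{\nabla u\,z}-1-\nabla u\,z)K(x,\dd z).
\]
Let $\Pi$ be the orthogonal projection onto
$\{z:\nabla v\,z=0\mbox{ for all }v\in\cC\}$. The $K^i$ are linear
combinations of the $K(x^j,\cdot)$, so (\ref{eq:fv}) gives
$\int|z-\Pi z||K^i|(\dd z)<\infty$. Therefore we can write $R=Q+B+J$,
with
\begin{align*}
Q(u)(x)&=\half\nabla u\,c(x)\nabla u^\top,\\
(Bu)(x)&=\nabla u\Big(b(x)-\int(z-\Pi z)K(x,\dd z)\Big),\\
J(u)(x)&=\int(e^{\nabla u\,z}-1-\nabla u\,\Pi z)K(x,\dd z).
\end{align*}
Note that $Q(w)\in\cC$ for all $w\in V$. For $h\in\R^p$ define the
linear operator $G_h$ on $V$ by $(G_hv)(x)=\nabla v\,c(x)h$. The next
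lemma contains all that we need to know about the behavior of $b$ and
$c$ at the boundary of $E$. It is proved in the appendix.

\begin{lemma}\label{lem:cone}
For all $t\geq0$ and $h\in\R^p$ it holds that $e^{tB}\cC\subset\cC$ and
$e^{G_h}\cC\subset\cC$.
\end{lemma}

It follows that $e^{tB}$ maps $U$ into $U$ and Pick curves to Pick
curves. We turn to the quadratic part.

\begin{lemma}\label{lem:quad}
For all $\lambda\in\HH$ and $y\in\cT$, the equation
$\dot\chi=\lambda Q(\chi)$, $\chi(0)=y$, has a solution on $[0,\infty)$,
and this solution stays in $\cT$.
\end{lemma}

\begin{proof}
\emph{Step 1.} The solution stays in $\cT$ as long as it exists. Write
$\chi=w+\ii v$ with $w,v\in V$. Taking imaginary parts gives
\[
\dot v=G_{h(t)}v+\Im\lambda\,Q(w),\qquad
h(t)^\top=\Re\lambda\,\nabla w(t)-\half\Im\lambda\,\nabla v(t).
\]
Regard this as an inhomogeneous linear equation for $v$. Its evolution
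operators are limits of products of operators $e^{G_h}$, so they
preserve $\cC$ by Lemma~\ref{lem:cone}. Since $v(0)\in\cC$ and
$Q(w)\in\cC$, variation of constants yields $v(t)\in\cC$.

\emph{Step 2.} Let $f$ be the holomorphic solution of $f'=Q(f)$,
$f(0)=y$, defined near $0\in\C$. It suffices to show that $f$ extends
holomorphically to $\HH$, as then $\chi(t)=f(t\lambda)$. The discs
$D_r=\{|z-\ii r|<r\}$ increase to $\HH$. Suppose there is a largest
$r<\infty$ such that $f$ extends to $D_r$. By compactness there is a
point $z_0\in\partial D_r$ across which $f$ cannot be continued, and
$z_0\neq0$.

For $z\in D_r$ the segment $(0,z]$ lies in $D_r$, so $f(z)\in\cT$ by
Step~1. Since $Q$ is quadratic, there is $\delta>0$ such that the
solution with value $f(z)$ at $z$ exists on the disc around $z$ of
radius $\delta/(1+\|f(z)\|)$. This disc cannot contain $z_0$, whence
\begin{equation}\label{eq:lower}
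1+\|f(z)\|\geq\frac{\delta}{|z-z_0|},\quad z\in D_r.
\end{equation}

\emph{Step 3.} Write $z_0=\ii r+r\eta$ with $|\eta|=1$, and put
$z_\varepsilon=z_0-\varepsilon\eta$. If $g$ is holomorphic on $D_r$ with
$\Im g\geq0$, then by the Herglotz representation
$\varepsilon g(z_\varepsilon)\to\ii\alpha$ as $\varepsilon\downarrow0$,
where $\alpha\geq0$ is a multiple of the mass of the representing
measure at $z_0$. Applying this to $g=f(\cdot)(x)$ for $x\in E$, we get
\[
\varepsilon f(z_\varepsilon)\to\ii m,\quad\mbox{for some }m\in\cC.
\]
By (\ref{eq:lower}) we have $m\neq0$. The differential equation gives
\[
\frac{\dd}{\dd\varepsilon}f(z_\varepsilon)=-\eta Q(f(z_\varepsilon))
=\eta\varepsilon^{-2}(Q(m)+o(1)).
\]
Integration yields $\varepsilon f(z_\varepsilon)\to-\eta Q(m)$, so that
$\ii m=-\eta Q(m)$. Evaluate this at a point $x\in E$ with $m(x)>0$.
Since $Q(m)(x)\geq0$, it follows that $\eta=-\ii$. But then $z_0=0$, a
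contradiction.
\end{proof}

Let $\Phi_t$ denote the flow of $\dot u=Q(u)$. A function $\chi$ solves
$\dot\chi=\lambda Q(\chi)$ if and only if $u=\lambda\chi$ solves
$\dot u=Q(u)$. Hence Lemma~\ref{lem:quad} with $\lambda=\ii$ shows that
$\Phi_t$ maps $U$ into $U$ for all $t\geq0$. If $\chi:\HH\to\cT$ is
holomorphic, then
$\lambda\mapsto\lambda^{-1}\Phi_t(\lambda\chi(\lambda))$ is well-defined
and $\cT$-valued by the lemma. It is holomorphic by analytic dependence
on the initial value. As $\Phi_t$ is continuous and $\Phi_t(0)=0$, we
conclude that $\Phi_t$ maps Pick curves to Pick curves.

\begin{lemma}\label{lem:jump}
The map $J$ is Lipschitz on bounded subsets of $U$, with $J(0)=0$ and
$J(U)\subset U$. If condition (i) of Theorem~\ref{th:one} holds, then
$J$ maps Pick curves to Pick curves.
\end{lemma}

\begin{proof}
For $u\in U$ and $z\in F$ we have $\Re\nabla u\,z\leq0$ by
(\ref{eq:inward}), and $\Re\nabla u\,\Pi z=0$. This gives
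$J(U)\subset U$, as well as
\[
|ze^{\nabla u\,z}-\Pi z|\leq|z|\min(2,|\nabla u||z|)+|z-\Pi z|.
\]
The right-hand side is $|K^i|$-integrable and $U$ is convex, which
proves the Lipschitz property. By dominated convergence, $J$ is
holomorphic along holomorphic curves in $U$.

Assume (i), fix $x\in E$ and put $f(u)=J(u)(x)$. For $w\in V$, the
function $\xi\mapsto f(\ii\xi w)$ is the characteristic exponent of a
law in $\cB$. So Lemma~\ref{lem:compose} applies. Given a Pick curve
$\psi$, it yields Pick functions $q_x$ with
$J(\psi(\xi))(x)=\ii\xi q_x(\ii\xi)$. Define the holomorphic map
$\chi:\HH\to V_\C$ by $\chi(\lambda)(x^j)=q_{x^j}(\lambda)$,
$j=0,\dots,p$. For every $x\in E$ the functions $\chi(\cdot)(x)$ and
$q_x$ agree on the imaginary axis, and hence on $\HH$. Thus $\chi$ takes
its values in $\cT$.
\end{proof}

Since $R$ is Lipschitz on bounded subsets of $U$, equation
(\ref{eq:ric}) has at most one $U$-valued solution with a given initial
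value $u$. We denote it by $\Psi_t(u)$. The next proposition combines
the three parts of $R$.

\begin{prop}\label{prop:flow}\leavevmode
\begin{enumerate}[(i)]
\item For every bounded set $U_0\subset U$ there is $T>0$ such that
$\Psi_t(u)$ exists and is continuous on $[0,T]\times U_0$.
\item Assume condition (i) of Theorem~\ref{th:one} and let $\psi$ be a
Pick curve. Then $\Psi_t(\psi(\xi))$ exists for all $t\geq0$ and
$\xi>0$, and $\Psi_t\circ\psi$ is a Pick curve.
\end{enumerate}
\end{prop}

\begin{proof}
For $h>0$ put $\Theta_h=(\mathrm{id}+hJ)\circ e^{hB}\circ\Phi_h$, which
maps $U$ into $U$. The maps $Q$, $B$ and $J$ vanish at $0$ and are
Lipschitz on bounded subsets of $U$. Hence for each $M>0$ there is a
constant $C_M$ such that
\begin{equation}\label{eq:step}
\|\Theta_h(u)-u\|\leq C_Mh\|u\|,\qquad
\|\Theta_h(u)-u-hR(u)\|\leq C_Mh^2,
\end{equation}
for $u\in U$ with $\|u\|\leq M$ and $h\leq1/C_M$. Let $\Psi^n_t$ be the
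$\lfloor nt\rfloor$-fold iterate of $\Theta_{1/n}$.

\emph{Step 1.} Suppose that $\Psi^n_t(u)$ is bounded, uniformly for
$t\leq T$ and large $n$. Then (\ref{eq:step}) gives
\[
\Psi^n_t(u)=u+\int_0^tR(\Psi^n_s(u))\,\dd s+O(1/n),\quad t\leq T.
\]
By Gronwall's lemma the sequence is uniformly Cauchy on $[0,T]$. Its
limit is a $U$-valued solution of (\ref{eq:ric}).

\emph{Step 2.} If $\|u\|e^{C_MT}\leq M$, then the first inequality in
(\ref{eq:step}) yields
\begin{equation}\label{eq:small}
\|\Psi^n_t(u)\|\leq e^{C_Mt}\|u\|,\quad t\leq T,\ n\geq C_M.
\end{equation}
Together with Step~1 this proves the existence in (i). Continuity
follows from Gronwall's lemma.

\emph{Step 3.} To prove (ii), fix an arbitrary $T>0$. Each factor of
$\Theta_h$ preserves Pick curves, so
\[
\Psi^n_t(\psi(\xi))=\ii\xi\chi^n_t(\ii\xi),
\]
with $\chi^n_t:\HH\to\cT$ holomorphic. Choose $\xi_0>0$ such that
$\|\psi(\xi)\|\leq e^{-C_1T}$ for $\xi\leq\xi_0$. By (\ref{eq:small})
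with $M=1$, the Pick functions $\chi^n_t(\cdot)(x^j)$, for $t\leq T$ and
$n\geq C_1$, are uniformly bounded at the point $\ii\xi_0$. They are
therefore locally bounded on $\HH$. In particular, Step~1 applies to
$u=\psi(\xi)$ for \emph{every} $\xi>0$. By Vitali's theorem $\chi^n_t$
converges to a holomorphic map $\chi_t:\HH\to\cT$, and
$\Psi_t(\psi(\xi))=\ii\xi\chi_t(\ii\xi)$. Finally, (\ref{eq:small})
shows that $\Psi_t(\psi(\xi))\to0$ as $\xi\downarrow0$.
\end{proof}

\section{Infinite divisibility of linear functionals}\label{sec:id}

Suppose that $u\in U$ and that $\Psi_s(u)$ exists for $s\leq t$. By
It\^o's formula and (\ref{eq:ric}), the process
$\exp(\Psi_{t-s}(u)(X_{r+s}))$, $0\leq s\leq t$, is a local martingale
for each $r\geq0$. It is bounded by one, because $\Psi_{t-s}(u)\in U$
and $X$ stays in $E$. So it is a martingale, and
\begin{equation}\label{eq:transform}
\E_x\big(\exp(u(X_{r+t}))\,|\,\mathcal F_r\big)=\exp(\Psi_t(u)(X_r)),
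\end{equation}
where $(\mathcal F_r)$ is the filtration generated by $X$.

\begin{proof}[Proof of Theorem~\ref{th:one}]
Assume (i) and let $Y$ be given by (\ref{eq:Y}). Define
$\psi^m(\xi)=\ii\xi w_m$ and
\[
\psi^{j-1}(\xi)=\ii\xi w_{j-1}+\Psi_{t_j-t_{j-1}}(\psi^j(\xi)),\quad
j=m,\dots,1.
\]
By Proposition~\ref{prop:flow}~(ii) these are well-defined Pick curves.
Repeated use of (\ref{eq:transform}) gives
\[
\E_x\exp(\ii\xi Y)=\exp(\psi^0(\xi)(x))=\exp(\ii\xi\chi(\ii\xi)(x)),
\quad\xi>0,
\]
with $\chi:\HH\to\cT$ holomorphic. Since $x\in E$, the function
$\chi(\cdot)(x)$ is a Pick function. By Proposition~\ref{prop:B}~(i) the
law of $Y$ belongs to $\cB$. As $\cB$ is weakly closed, this proves
(iii). Clearly (iii) implies (ii).

Assume (ii) and fix $x\in E$, $w\in V$. For $t>0$ let $\mu_t\in\cB$ be
the convolution power of order $1/t$ of the law of $w(X_t)-w(x)$. Let
$\xi_1>0$. By Proposition~\ref{prop:flow}~(i) and (\ref{eq:transform}),
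for small $t$ the function $\Psi_t(\ii\xi w)(x)$ is a continuous
logarithm of $\E_x\exp(\ii\xi w(X_t))$ on $|\xi|\leq\xi_1$, and it
vanishes at $\xi=0$. Hence
\[
\widehat\mu_t(\xi)
=\exp\Big(\frac{\Psi_t(\ii\xi w)(x)-\ii\xi w(x)}{t}\Big)
\to\exp(R(\ii\xi w)(x)),\quad\mbox{as }t\downarrow0.
\]
The limit is the characteristic function of an infinitely divisible law,
whose L\'evy measure is the image of $K(x,\cdot)$ under
$z\mapsto\nabla w\,z$, restricted to $\R\setminus\{0\}$. This law
belongs to $\cB$ by Proposition~\ref{prop:B}~(ii), which proves (i).
\end{proof}

\begin{remark}
The proof also shows that, under the equivalent conditions of the
theorem, the laws $\PP_x$ are determined by $(b,c,K)$. Moreover, it gives
a structural reason for the absence of zeros found in \cite{sv}: along
each line through the origin, the characteristic function of $X_t$ is
that of an infinitely divisible law.
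\end{remark}

\section{Full range of attainable laws}\label{sec:range}

\subsection{A single Feller diffusion}

The following argument is the classical continued fraction algorithm for
rational Pick functions. It is a discrete form of the correspondence
with strings in \cite{kw,kwtrace}.

\begin{proof}[Proof of Theorem~\ref{th:two}]
It is clear that (iii) implies (ii). By Theorem~\ref{th:one} and the
closedness of $\cB$, (ii) implies (i). We show that (i) implies (iii).

Each sum $\sum_ja_jZ_{t_j}$ has a Pick function $q$ as in (\ref{eq:q}).
Let $\cP$ be the closure of the set of these functions under locally
uniform convergence on $\HH$. For $\Re\theta\leq0$ we have
\[
\E(e^{\theta Z_t}\,|\,Z_0=z)=\exp\Big(\frac{z\theta}{1-t\theta}\Big).
\]
It follows that the characteristic exponent of such a sum, given
$Z_0=z$, is proportional to $z$. We may add $aZ_0$ to the sum, or shift
all its times by $t>0$. This shows that $\cP$ is stable under the
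operations
\begin{equation}\label{eq:ops}
q\mapsto q+a\quad(a\in\R),\qquad
q\mapsto\frac{q}{1-t\lambda q}\quad(t>0).
\end{equation}
The denominator does not vanish on $\HH$, since $\Im(1/\lambda)<0$. The
set $\cP$ is also stable under $q\mapsto q+t\lambda$ for $t>0$, because
\[
\frac{q+a}{1-ta^{-2}\lambda(q+a)}-a\to q+t\lambda,\quad
\mbox{as }a\to\infty.
\]

We claim that $\cP$ contains every rational Pick function $q$ that is
real on $\R$ and has no pole at $0$. We use induction on the degree, the
case of constants being clear. If $q$ has a pole at infinity, then
$q=q_1+t\lambda$, where $t>0$ and $q_1$ is of the same kind and of lower
degree. Otherwise put $a=q(\infty)$. The Pick function $-1/(q-a)$ has
the same degree as $q$ and has a pole at infinity. So
\[
-\frac1{q-a}=t\lambda+r,
\]
with $t>0$ and $r$ a real rational Pick function of lower degree. As
$q(0)$ is finite, $r$ does not vanish at $0$. Hence $q_1=-1/r$ belongs
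to $\cP$ by the induction hypothesis, and
$q=a+q_1/(1-t\lambda q_1)\in\cP$ by (\ref{eq:ops}).

The claim covers the functions (\ref{eq:nev}) with finitely supported
$\rho$. The result now follows from L\'evy's continuity theorem and
Proposition~\ref{prop:B}~(iii).
\end{proof}

\subsection{L\'evy processes as limits}

To produce an exponential jump by a continuous process, we let mass pass
quickly through a long chain of types, in each of which it branches. For
$r>0$ and $n\in\N$, let $Z=(Z_1,\dots,Z_{n+1})$ be the affine diffusion
on $\R^{n+1}_+$ that starts in $0$ and satisfies
\begin{equation}\label{eq:chain}
\begin{split}
\dd Z_1&=(r-n^2Z_1)\,\dd t+\sqrt{2nZ_1}\,\dd W_1,\\
\dd Z_j&=n^2(Z_{j-1}-Z_j)\,\dd t+\sqrt{2nZ_j}\,\dd W_j,\quad
2\leq j\leq n,\\
\dd Z_{n+1}&=n^2Z_n\,\dd t,
\end{split}
\end{equation}
with independent Brownian motions $W_j$. See \cite{dfs} for existence
and for the transform formula on the orthant.

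In this subsection, convergence of processes means that for every $m$
the joint characteristic function at times $t_1,\dots,t_m$ converges
locally uniformly, in its argument and in the times. This notion is
metrizable, so that diagonal arguments are allowed. It is preserved
under sums of independent processes.

\begin{lemma}\label{lem:chain}
Let $N$ be the compound Poisson process with rate $r$ and standard
exponential jumps. As $n\to\infty$, the process $Z_{n+1}$ converges to
$N$, and $\sup_t\E\sum_{j\leq n}Z_j(t)\to0$.
\end{lemma}

\begin{proof}
Taking expectations in (\ref{eq:chain}) gives $\E Z_j(t)\leq r/n^2$ for
$j\leq n$, by induction on $j$. This proves the second assertion.

Let $0\leq t_1\leq\dots\leq t_m$ and $\theta_k>0$. Write
$\theta=\sum_k\theta_k$ and $v_{n+1}(s)=\sum_{k:t_k>s}\theta_k$. Then
\[
\E\exp\Big(-\sum_k\theta_kZ_{n+1}(t_k)\Big)
=\exp\Big(-r\int_0^{t_m}v_1(s)\,\dd s\Big),
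\]
where
\[
-\dot v_j=n^2(v_{j+1}-v_j)-nv_j^2,\quad v_j(t_m)=0,\quad j\leq n.
\]
All $v_j$ take their values in $[0,\theta]$. Define step functions
$\bar v_j$ on $[0,t_m)$, with values in $(0,\theta]$, by
$\bar v_{n+1}=v_{n+1}$ and $\bar v_j+\bar v_j^2/n=\bar v_{j+1}$. Between
consecutive times $t_k$ the differences $e_j=v_j-\bar v_j$ satisfy
\[
-\dot e_j=n^2e_{j+1}-(n^2+nv_j+n\bar v_j)e_j.
\]
On each of these $m$ intervals we get
$\int|e_j|\leq\theta/n^2+\int|e_{j+1}|$. As $e_{n+1}=0$, it follows that
$\int_0^{t_m}|e_1|\leq m\theta/n$. Furthermore,
\[
\frac1{\bar v_j}-\frac1{\bar v_{j+1}}=\frac1{n+\bar v_j},
\]
and summation over $j$ shows that $\bar v_1-v_{n+1}/(1+v_{n+1})\to0$
uniformly. Hence the Laplace transform converges, locally uniformly in
the times, to
\[
\exp\Big(-r\int_0^{t_m}\frac{v_{n+1}(s)}{1+v_{n+1}(s)}\,\dd s\Big)
=\E\exp\Big(-\sum_k\theta_kN_{t_k}\Big).
\]
Since $N$ is continuous in probability, the joint laws converge along
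every convergent sequence of times. This is the asserted convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:three}]
Necessity follows from Theorem~\ref{th:two}. For sufficiency, by
Proposition~\ref{prop:B}~(iii) we may assume that $L$ is a drift plus a
finite sum of independent processes $sN$, with $s\neq0$ and $N$ as in
Lemma~\ref{lem:chain}. We approximate it with independent copies of
(\ref{eq:chain}), with time as an additional coordinate.

Now suppose that $\E e^{L_1}=1$, and let $\rho$ be the spectral measure
of $L_1$. By (\ref{eq:rho}), integrability of $e^{L_1}$ means that
$\rho$ is carried by $(-\infty,1)$ and that
$\rho(\dd s)/((1-s)(1+|s|))$ is a finite measure. Formula (\ref{eq:nev})
then extends to $\lambda=1$, where it has the value
$\log\E e^{L_1}=0$. Subtracting this value, we obtain
\[
q(\lambda)=(\lambda-1)\int\frac{\rho(\dd s)}{(1-s)(1-\lambda s)}.
\]
Approximate the finite measure above weakly by measures on finite
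subsets of $(-\infty,1)\setminus\{0\}$. Since a product of independent
martingales is a martingale, it is then enough to treat
\[
L_t=sN_t-\frac{rs}{1-s}\,t,\quad s<1.
\]
Put $u_1=s/(1-s)>-1$ and $u_{j+1}=u_j-u_j^2/n$ for $j\leq n$. This is
the Euler scheme for $\dot y=-y^2$, whose solution $u_1/(1+tu_1)$ exists
on $[0,1]$. So the $u_j$ are bounded uniformly in $n$, and
$u_{n+1}\to u_1/(1+u_1)=s$. By Lemma~\ref{lem:chain} the processes
\[
Y^n_t=\sum_{j=1}^{n+1}u_jZ_j(t)-ru_1t
\]
converge to $L$. Since $n^2(u_{j+1}-u_j)+nu_j^2=0$, the Riccati
equations of (\ref{eq:chain}) have the global solution
$\psi(t)=(u_1,\dots,u_{n+1})$, $\psi_0(t)=ru_1t$. For an affine
diffusion, the transform formula is valid whenever the real Riccati
solution exists \cite[Theorem~3.5]{sv}. Hence $\exp(Y^n)$ is a
martingale.
\end{proof}

\section{Additional results}\label{sec:add}

\subsection{Cumulants and tails}

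Theorem~\ref{th:one} turns elementary properties of $\cB$ into
statements that hold in all dimensions and for all state spaces.

\begin{cor}\label{cor:tails}
Let $Y$ be a linear functional of an affine diffusion, or of an affine
jump-diffusion that satisfies the conditions of Theorem~\ref{th:one}.
Let $\kappa_n$ be its cumulants, $\rho$ its spectral measure and
$s_+=\sup(\{0\}\cup\operatorname{supp}\rho)\in[0,\infty]$.
\begin{enumerate}[(i)]
\item If $\E Y^{2n}<\infty$, then the matrix
$(\kappa_{j+k}/(j+k)!)_{j,k=1}^n$ is positive semi-definite. For $n=2$
this gives $3\kappa_2\kappa_4\geq4\kappa_3^2$.
\item It holds that $\lim_{y\to\infty}y^{-1}\log\PP(Y>y)=-1/s_+$, with
the conventions $1/0=\infty$ and $1/\infty=0$. If
$\E e^{\lambda Y}<\infty$ for all $\lambda\in\R$, then $Y$ is Gaussian
or constant.
\item If $\E Y^2<\infty$, then for $0<\lambda<1/s_+$ we have
\[
\log\E e^{\lambda(Y-\E Y)}\leq\frac{\kappa_2\lambda^2}{2(1-s_+\lambda)}.
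\]
\end{enumerate}
\end{cor}

\begin{proof}
By (\ref{eq:rho}) we have $\kappa_l=l!\int s^{l-2}\rho(\dd s)$ for
$2\leq l\leq2n$, which gives (i). For $0<\lambda<1/s_+$ the same formula
gives $\int_1^\infty e^{\lambda y}\nu(y)\,\dd y<\infty$. So
$\E e^{\lambda Y}<\infty$, which yields the upper bound in (ii). If
$0<a<s_+$, choose $a'<\infty$ with $\rho([a,a'])>0$. Then the law of $Y$
has a non-trivial compound Poisson factor whose jumps are exponential
with means in $[a,a']$. Hence $\PP(Y>y)\geq\delta e^{-y/a}$ for some
$\delta>0$ and all large $y$. This proves the limit. If all exponential
moments are finite, then the limit for $Y$ and $-Y$ shows that $\rho$ is
carried by $\{0\}$. Finally, the left-hand side in (iii) equals
$\int\lambda^2(1-\lambda s)^{-1}\rho(\dd s)$, and
$\rho(\R)=\kappa_2/2$.
\end{proof}

The constant in (i) is optimal, as equality holds for the Feller
diffusion at a fixed time. By (ii) and Lee's moment formula \cite{lee},
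in an affine diffusion model the smile at a given maturity is either
flat, or has a wing in which the ratio of implied variance to absolute
log-strike has a positive upper limit.

\subsection{Discrete time}

For affine Markov chains, Lemma~\ref{lem:compose} reduces the question
to a single step.

\begin{prop}
Let $(X_n)$ be a Markov chain on $E$ such that
$\E_xe^{u(X_1)}=e^{\Psi(u)(x)}$ for $u\in U$ and $x\in E$, where
$\Psi:U\to V_\C$ is continuous and $\Psi(0)=0$. If the law of $w(X_1)$
belongs to $\cB$ for all $w\in V$ and all starting points, then so does
the law of $\sum_{j=0}^mw_j(X_j)$, for all $m$ and $w_j\in V$.
\end{prop}

\begin{proof}
For $x\in E$, the function $f(u)=\Psi(u)(x)$ has non-positive real part.
Along a holomorphic curve in $U$ it is a continuous logarithm of a
holomorphic function, and hence holomorphic. So Lemma~\ref{lem:compose}
applies. As in Lemma~\ref{lem:jump}, it follows that $\Psi$ maps Pick
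curves to Pick curves. Now argue as in the proof of
Theorem~\ref{th:one}.
\end{proof}

This applies to the GARCH model of Heston and Nandi \cite{hn}. There
$w(X_1)$ is a polynomial of degree at most two in a standard normal
variable, so its law is Gaussian or an affine image of a non-central
$\chi^2$-law, and belongs to $\cB$. Consequently the log-return over any
number of periods is infinitely divisible.

\subsection{Pairs of functionals and general jumps}

Without condition (i) of Theorem~\ref{th:one}, even infinite
divisibility of $w(X_t)$ can fail on a convex state space. The reason is
that jumps can encode two functionals in one.

\begin{example}
Let $W$ be a standard Brownian motion. The pair
\[
\Big(\int_0^1W_t^2\,\dd t,\int_0^1W_t\,\dd t\Big)
\]
is not infinitely divisible. Indeed, its second coordinate is a
non-degenerate Gaussian variable. If the pair were infinitely divisible,
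it would have a non-zero Gaussian component, and its support would
contain a line. But the support lies in $\{y:y_1\geq y_2^2\}$.

Now take $E=\{x\in\R^3:x_1\geq x_2^2\}$. Let $X_2$ be a Brownian motion
and let $X_1-X_2^2$ be an independent squared Bessel process of
dimension zero. Then $(X_1,X_2)$ is an affine diffusion, which equals
$(W^2,W)$ when started in the origin. So the pair above is a pair of
linear functionals of an affine diffusion. For $M>0$, let $X_3$ jump by
$1$ with intensity $M(X_1+2X_2+1)$ and by $\sqrt2$ with intensity
$M(X_1-2X_2+1)$. This defines an affine jump-diffusion on $E$. Under
$\PP_0$ we have $X_3(1)=N_++\sqrt2N_-$, where, given $W$, the variables
$N_\pm$ are independent and Poisson with means
$M\int_0^1(W_t\pm1)^2\,\dd t$.

Suppose that $X_3(1)$ is infinitely divisible. Each convolution root of
its law is carried by $[0,\infty)$ and has an atom at $0$, so it is
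carried by $\Z+\sqrt2\Z$. As this group is isomorphic to $\Z^2$, the
pair $(N_+,N_-)$ is infinitely divisible. If this were the case for
arbitrarily large $M$, then dividing by $M$ and passing to the limit
would contradict the first paragraph. Hence $X_3(1)$ is not infinitely
divisible for large $M$.
\end{example}

\appendix

\section{}

\begin{proof}[Proof of Lemma~\ref{lem:cone}]
We use a change of measure, following the idea of
\cite[Lemma~2.3]{sv}. For $h\in\R^p$ and $\varepsilon>0$, define the
affine vector field
\[
\widehat b(x)=b(x)+c(x)h-\int_{\{|z|>\varepsilon\}}zK(x,\dd z)
\]
and the operator $D=D_{h,\varepsilon}$ on $V$ by
$Dv=\nabla v\,\widehat b$. We first show that
\begin{equation}\label{eq:D}
e^{tD}\cC\subset\cC,\quad t\geq0.
\end{equation}
Fix $x\in E$, $v\in\cC$ and $t>0$. For $n>|x|$ let
\[
\tau_n=t\wedge\inf\{s:|X_s|\geq n\mbox{ or }|X_{s-}|\geq n\}.
\]
Write $X^c$ for the continuous martingale part of $X$, $\mu^X$ for its
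jump measure and $\nu^X$ for the compensator, and put
\[
\Lambda=\mathcal E\big(h^\top X^c
-1_{\{|z|>\varepsilon\}}\ast(\mu^X-\nu^X)\big).
\]
Before the first jump of size greater than $\varepsilon$ we have
\[
\Lambda_s=\mathcal E(h^\top X^c)_s
\exp\Big(\int_0^sK(X_r,\{|z|>\varepsilon\})\,\dd r\Big),
\]
and from that jump on $\Lambda$ is zero. On $[0,\tau_n]$ both the second
factor and $\langle X^c\rangle$ are bounded. So $\Lambda^{\tau_n}$ is a
non-negative martingale, and $\Q_n=\Lambda_{\tau_n}\cdot\PP_x$ is a
probability measure. By Girsanov's theorem
\cite[Theorem~III.3.24]{js}, under $\Q_n$ the $E$-valued process $X$ has
differential characteristics
$(\widehat b(X),c(X),1_{\{|z|\leq\varepsilon\}}K(X,\dd z))$ on
$[0,\tau_n]$. These grow linearly and the jumps are bounded. The
inequalities of Doob and Gronwall (see \cite[Lemma~A.2]{sv}) give
\begin{equation}\label{eq:mom}
\sup_n\E_{\Q_n}\sup_{s\leq\tau_n}|X_s|^2<\infty.
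\end{equation}
Moreover, the process $(e^{(t-s)D}v)(X_s)$, stopped at $\tau_n$, is a
$\Q_n$-martingale. Since $v\geq0$ on $E$, it follows that
\[
(e^{tD}v)(x)=\E_{\Q_n}(e^{(t-\tau_n)D}v)(X_{\tau_n})
\geq-C\,\E_{\Q_n}\big((1+|X_{\tau_n}|)1_{\{\tau_n<t\}}\big),
\]
with $C$ independent of $n$. By (\ref{eq:mom}) we have
$\Q_n(\tau_n<t)=O(n^{-2})$, so the right-hand side tends to zero by the
Cauchy--Schwarz inequality. This proves (\ref{eq:D}).

As $\delta\downarrow0$ we have $\delta D_{h/\delta,\varepsilon}\to G_h$,
whence $e^{G_h}\cC\subset\cC$. Next, by (\ref{eq:D}) the subspace
$\cC-\cC$ is invariant under $D_{0,\varepsilon}$. On this subspace
$\nabla v\,\Pi=0$, so there $D_{0,\varepsilon}\to B$ as
$\varepsilon\downarrow0$, by (\ref{eq:fv}). Since $\cC$ is closed, we
conclude that $e^{tB}\cC\subset\cC$.
\end{proof}

\end{document}
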